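\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\dv}{div}

\title{Identifying Demand with Cost Shocks Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent I give a necessary and sufficient condition for exogenous cost shocks to identify market-specific price counterfactuals when the shocks enter marginal costs through an index. Demand is non-parametric, with no index restriction on price or on any characteristic. Characteristics may be endogenous, conduct is unknown, and the shocks may have arbitrarily small support. The condition is weaker than both completeness and faithfulness. It holds generically even with no proxy for the demand unobservables, a case in which both of those conditions always fail. Generic identification extends to nonseparable costs. Without a restriction on supply, completeness does not imply identification.
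\end{abstract}

\section{Introduction}

Merger simulation and tax analysis ask how the market shares of $J$ products would respond to new prices in a particular market, holding its unobserved tastes fixed. Cost shocks are often the most credible source of variation for answering this question. Existing non-parametric results for market-level data, however, need more than cost shocks: they need some observed variable to enter demand only through an index with the unobserved tastes.

In \citet{BH14} that variable is an exogenous characteristic, or price. \citet[Proposition 1]{BCH} let characteristics be endogenous. They identify price elasticities under a completeness condition when inverse demand takes the form $p_j+\xi_j=\mathcal D_j(s,x)$, which rules out a random coefficient on price. The strongest result I know of is due to \citet{BCHL}, who let price enter freely. They require a $J$-vector of characteristics that enters demand only through the index and acts as a proxy for it, together with a sufficient condition they call faithfulness.

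This paper shows that the index restriction on demand can be dropped altogether if the shocks enter \emph{marginal costs} through an index, as they do in the usual linear and log-linear cost specifications. Neither the cost function nor firm conduct has to be known. The main result, Proposition \ref{p:main}, characterizes identification in this model. Price counterfactuals are identified if and only if the data admit no \emph{hidden rotation}: a family of closed loops of shares and prices along which tastes change but every observable likelihood ratio stays constant. A local version of the rotation example of \citet{BB06} is thus the only obstacle.

Completeness and faithfulness each rule out hidden rotations, but much less is needed. With no proxy, or with a finite-valued one, both conditions fail for every structure in the model, while price counterfactuals are generically identified. Heteroskedasticity of the cost unobservables can be enough. In the homoskedastic Gaussian case, a proxy with $J$ values can be enough and one with fewer cannot. For $J\ge2$, generic identification persists when each marginal cost is a nonseparable function of the product's own shock and a scalar unobservable. That model has no index restriction on either side of the market.

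These results use smoothness, full independence of the shocks, and a restriction on supply, so they do not contain the earlier theorems as special cases. One would like to remove the restriction on supply and rely on completeness alone. Proposition \ref{p:counter} shows that this is impossible. If some markets are unobservably shielded from the shocks, identification can fail even though the shocks are complete for prices, the proxy is complete for tastes, and the two are jointly complete for shares and prices.

The analysis relates to two literatures. The first concerns demand identification with endogenous characteristics. \citet{BCHL} derive faithfulness from completeness under several conditions, one of which is a separability condition on pricing close in spirit to the cost index used here. They work with first moments and remark that higher moments could also be used; I use the whole distribution. \citet{BH24} identify price counterfactuals from consumer-level data. \citet{FP26} avoids demand index restrictions by restricting the price equation, and identifies conditional averages of elasticities. The target here is the demand function of each market.

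The second concerns nonseparable simultaneous equations. The use of density derivatives comes from \citet{M08,M15}; see also \citet{BH18}. Most of that work has one excluded shifter per equation, or $2J$ in this setting. The closest precedent is the model with two equations and one instrument in \citet{M15}, which corresponds to $J=1$ with a known index. \citet{T15}, \citet{DF15} and \citet{G26} use instruments with small support in triangular models. Using heteroskedasticity for identification goes back at least to \citet{R03}. Likelihood ratios across environments, and the description of non-identification by measure-preserving maps, are familiar in latent variable models \citep{HST19,XB23}. What is new here, to my knowledge, is an exact global condition when $J$ of the $2J$ equations have no shifter and the index is unknown.

Section \ref{s:example} explains the idea with two products. Section \ref{s:general} states the results, and Section \ref{s:conc} lists what remains open. Proofs are in the appendix.

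\section{Motivating Example: Two Products with Gaussian Costs}\label{s:example}

This section is informal; Proposition \ref{p:gauss} gives a precise version.

\subsection{Setting and the Rotation Problem}

A researcher observes the shares and prices $y=(s,p)$ of two products and randomized cost shocks $g\in\R^2$. Tastes are $\xi=D(y)$, and log marginal costs are $\kappa=K(y)=g+\omega$. The functions $D$ and $K$ are unknown. Suppose that $\xi\sim N(0,I)$ and that, given $\xi$, the $\omega_j$ are independent $N(0,v_j(\xi))$. Price counterfactuals amount to knowing which outcomes $y$ have the same $\xi$.

If the variances $v_j$ are constant, $\xi$ is independent of $(\kappa,g)$. Rotating $\xi$ by an angle that depends on $\kappa$ then gives another standard normal vector independent of $(\kappa,g)$. Treating that vector as tastes fits the data equally well, but it implies different substitution patterns.

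\subsection{What the Shocks Reveal}

Let $\rho_g(y)$ be the density of outcomes given the shocks. The Jacobian of $(D,K)$ does not involve $g$, so
\[
\frac{\partial^2\log\rho_g(y)}{\partial g_j^2}=-\frac1{v_j(D(y))}.
\]
The left side is observable. If each $v_j$ is a strictly increasing function of $\xi_j$, two outcomes have the same tastes exactly when both second derivatives agree. Two shocks then identify price counterfactuals, although there are four endogenous variables.

Less will do. Suppose $v_1$ is strictly increasing in $\xi_1$, does not depend on $\xi_2$, and $v_2$ is constant. The derivatives in $g$ reveal $\xi_1$ and $\kappa$, leaving a line along which only $\xi_2$ varies. Points cannot slide along that line without changing its distribution, because their quantiles are fixed. Identification survives.

Now suppose instead that $v_1$ is a strictly increasing function of $\xi_1^2+\xi_2^2$. The shocks again reveal three of four coordinates, but the remaining set is a circle, which can be rotated. Identification fails. Counting dimensions therefore does not settle the question: what matters is whether the remaining ambiguity contains closed loops.

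\section{General Approach}\label{s:general}

\subsection{Setting}

I condition throughout on all product characteristics. They may enter every function and distribution below arbitrarily, and are suppressed. Smooth means $C^\infty$, and $\partial F$ is the Jacobian matrix of $F$.

The outcome $y=(s,p)$ ranges over an open set $\Y\subset\R^{2J}$. The shocks $g$ range over a connected open set $\G\subset\R^d$, with $d\ge J$, which may be arbitrarily small. The researcher may also observe a \emph{proxy} $q\in\Q$, such as lagged shares and prices. The proxy can be arbitrarily related to the unobservables but has no other effect on $y$. The special characteristic of \citet{BCHL} is an example, with their index playing the role of $\xi$. There is no proxy when $\Q$ is a single point.

\begin{assumption}[Invertible demand]\label{a:demand}
Tastes satisfy $\xi=D(s,p)\in\R^J$, where $(s,p)\mapsto(D(s,p),p)$ is a smooth diffeomorphism of $\Y$ onto an open set.
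\end{assumption}

\begin{assumption}[Cost index]\label{a:supply}
Supply satisfies $K(s,p)=\lambda(g)+\omega$, where $(D,K)$ is a smooth diffeomorphism of $\Y$ onto $\R^{2J}$, and $\lambda:\G\to\R^J$ is smooth with $\partial\lambda$ of rank $J$ everywhere.
\end{assumption}

\begin{assumption}[Exogenous shocks]\label{a:exog}
Given $(g,q)$, the vector $(\xi,\omega)$ has a smooth positive density $f_q$ on $\R^{2J}$ that does not depend on $g$, and $\int\|\nabla_\omega f_q\|^2/f_q<\infty$.
\end{assumption}

Assumption \ref{a:demand} is the usual share inversion \citep{BGH13}. It allows random coefficients on price and on every characteristic.

Assumption \ref{a:supply} follows the supply model of \citet{BH14}. Under Bertrand, Cournot or collusive conduct, first-order conditions express marginal costs as functions of $(s,p,\xi)$, and hence of $(s,p)$. If the marginal cost of product $j$ is $c_j(s,\lambda_j(g)+\omega_j)$, inverting $c_j$ in its last argument gives $K_j$. I write $\kappa=K(y)$. The diffeomorphism condition says that equilibrium is a smooth function of $(\xi,\kappa)$. The assumption excludes unobserved differences across markets in conduct or in exposure to the shocks.

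A \emph{structure} is a collection $(D,K,\lambda,f)$ satisfying these assumptions, and all four parts are unknown. The data are the densities of $y$ given $w=(g,q)\in\G\times\Q$:\footnote{I treat $\rho_w$ as known for every $w$, as it is when $w$ has full support and $\rho_w$ is continuous in $w$.}
\begin{equation}\label{e:rho}
\rho_w(y)=f_q\big(D(y),K(y)-\lambda(g)\big)\,\big|\det\partial(D,K)(y)\big|.
\end{equation}
A \emph{demand surface} is a level set of $D$. By Assumption \ref{a:demand} it is the graph of one market's demand function, over all prices that some marginal costs would produce in that market. \emph{Price counterfactuals are identified} if every structure that generates the same densities has the same demand surfaces. All own- and cross-price elasticities are then identified, market by market.

\subsection{A Necessary and Sufficient Condition}

The following definition applies to any family $(\rho_w)_{w\in\W}$ of smooth positive probability densities on an open set $M\subset\R^n$ and any smooth $D:M\to\R^J$. Unless stated otherwise, $M=\Y$ and $\W=\G\times\Q$.

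\begin{defn}
A \emph{hidden rotation} is a smooth embedding $\iota:S^1\times B\to M$, where $S^1$ is the circle and $B\subset\R^{n-1}$ is an open box, such that every ratio $\rho_w/\rho_{w'}$ is constant on each loop $\iota(S^1\times\{b\})$, and $D$ is nonconstant on at least one loop.
\end{defn}

\begin{prop}[Main result]\label{p:main}
Under Assumptions \ref{a:demand}--\ref{a:exog}, price counterfactuals are identified if and only if there is no hidden rotation.
\end{prop}

The proof first recovers $\lambda$, up to an affine map, from the Fisher information that $y$ carries about $g$. It then compares two structures by raising a cost in one and lowering it again in the other. This round trip leaves the distribution of outcomes unchanged. The next lemma shows that a round trip can change tastes only if there is a hidden rotation.

\begin{lem}\label{l:rigid}
The following are equivalent.
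\begin{enumerate}
\item[(i)] There is a hidden rotation.
\item[(ii)] There is a smooth compactly supported vector field $U$ on $M$ with $\partial D\,U\not\equiv0$ and $\dv(\rho_wU)=0$ for all $w\in\W$.
\item[(iii)] There is a smooth vector field $U$ on $M$ with $\partial D\,U\not\equiv0$ and the following property. For every finite $\W_0\subset\W$, there is a smooth path $(\Psi_t)_{|t|<t_0}$ of diffeomorphisms of $M$, with $\Psi_0=\mathrm{id}$ and velocity $U$ at $t=0$, that preserves $\rho_w$ for all $w\in\W_0$.
\end{enumerate}
\end{lem}

A simple sufficient condition can be read from the data. Let
\[
N(y)=\big\{u:\ u^\top\nabla_y\log\rho_w(y)\text{ is the same for all }w\in\W\big\}.
\]
The tangent to a loop of a hidden rotation lies in $N(y)$, and the loops fill an open set. So there is no hidden rotation if
\begin{equation}\label{e:rank}
N(y)=\{0\}\quad\text{for a dense set of }y.
\end{equation}

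Where $N(y)=\{0\}$, elasticities solve a linear system of the kind studied by \citet{M15}. Take $\lambda(g)=g$ for simplicity, and let $V_k(y)$ be the derivative of the equilibrium outcome in $\kappa_k$, holding $\xi$ and $\kappa_{-k}$ fixed. The flow of $V_k$ carries $\rho_{g,q}$ to $\rho_{g+te_k,q}$, so
\[
\frac{\partial\log\rho_w(y)}{\partial g_k}=-V_k(y)^\top\nabla_y\log\rho_w(y)-\dv V_k(y)\qquad\text{for all }w.
\]
For fixed $y$ this is an exact linear regression across values of $w$, and $N(y)=\{0\}$ makes its slope unique. Stack the share and price rows of $(V_1,\dots,V_J)$ as $V^s$ and $V^p$. The matrix of demand derivatives in that market is then $V^s(V^p)^{-1}$.

\subsection{When the Condition Holds}

Say that \emph{completeness} holds if $\E[h(y)\mid g,q]\equiv0$ implies $h=0$. Say that \emph{faithfulness} holds if $\E[h(y)\mid g,q]$ is free of $g$ only when $h$ is a function of $\xi$ alone. I require these implications only for bounded smooth $h$, which makes parts (a) and (b) below stronger.

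Let $\mathcal H$ be the Fr\'echet space of bounded smooth functions on $\R^{2J}$ with bounded derivatives of all orders. Given a structure and $\eta\in\mathcal H$, replacing each $f_q$ by the density proportional to $f_qe^\eta$ gives another structure. A property holds \emph{generically} if, starting from any structure, it holds for all $\eta$ in a countable intersection of open dense subsets of $\mathcal H$. By Baire's theorem such a set is dense. Note that demand, costs and conduct are not perturbed.

\begin{prop}\label{p:compare}
Under Assumptions \ref{a:demand}--\ref{a:exog}:
\begin{enumerate}
\item[(a)] Completeness and faithfulness each imply that there is no hidden rotation.
\item[(b)] If $\Q$ is finite, and in particular if there is no proxy, completeness and faithfulness both fail.
\item[(c)] With or without a proxy, condition \eqref{e:rank} holds generically. Price counterfactuals are therefore generically identified.
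\end{enumerate}
\end{prop}

In Gaussian models the condition takes an explicit form.

\begin{prop}\label{p:gauss}
Let Assumptions \ref{a:demand}--\ref{a:exog} hold.
\begin{enumerate}
\item[(a)] Suppose there is no proxy and $\omega\mid\xi\sim N(m(\xi),\Sigma(\xi))$. Price counterfactuals are identified if the value of $\Sigma(\xi)$ determines $\xi_1,\dots,\xi_{J-1}$. They are not identified if $J\ge2$ and $\Sigma$ does not depend on $(\xi_{J-1},\xi_J)$.
\item[(b)] Suppose $(\xi,\omega)\mid q\sim N(\mu_q,\Sigma)$. Price counterfactuals are identified if and only if the affine span of $\{\E[\xi\mid q]:q\in\Q\}$ has dimension at least $J-1$.
\end{enumerate}
\end{prop}

Normality here describes the true structure only; competing structures need not be Gaussian. By part (b), a binary proxy can suffice with two products.

\subsection{The Role of the Supply Restriction}

One might hope that strong instruments and a strong proxy make a supply restriction unnecessary. They do not, even when full independence is used. Consider
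\begin{equation}\label{e:hedge}
K(y)=\beta g+\omega,\qquad \beta\in\{0,1\},\qquad(\xi,\omega,\beta)\perp g\mid q,
\end{equation}
where $\beta$ is unobserved. For example, firms in some markets may have hedged their input prices.

\begin{prop}\label{p:counter}
Let $J\ge2$, and take any $(D,K)$ satisfying the diffeomorphism conditions of Assumptions \ref{a:demand} and \ref{a:supply}. There are two models of the form \eqref{e:hedge} with $g,q\in\R^J$, one using $(D,K)$ and one using another such pair $(\tilde D,K)$, that have the same distribution of $(y,g,q)$ but different demand surfaces. In both models, the following are complete for integrable functions: $y$ given $(g,q)$; tastes given $q$; and $p$ given $g$, conditionally on tastes and $q$.
\end{prop}

\citet{BCHL} show that completeness and faithfulness are distinct conditions. Proposition \ref{p:counter} shows that identification itself can fail under completeness. The example has no hidden rotation, so Assumption \ref{a:supply} cannot simply be deleted from Proposition \ref{p:main}.

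\subsection{Extensions}

\paragraph{Nonseparable Costs.}
Say that supply is \emph{invertible} if $\omega=\Omega(y,g)$, where $\Omega$ is smooth, $\partial_g\Omega$ has rank $J$, and $T_g=(D,\Omega(\cdot,g))$ is a diffeomorphism of $\Y$ onto $\R^{2J}$ for each $g$. Say that it is \emph{product-specific} if, in addition, $\G\subset\R^J$ is a box and $\Omega_j=r_j(K_j(y),g_j)$. Here $(D,K)$ is a diffeomorphism onto $\R^{2J}$, $r_j$ is smooth, and each $r_j(\cdot,g_j)$ is a diffeomorphism of $\R$. This covers marginal costs $c_j(g_j,\omega_j)$ that are monotone in both arguments.

\begin{prop}\label{p:nonsep}
Let Assumptions \ref{a:demand} and \ref{a:exog} hold, and fix any $\bar g\in\G$.
\begin{enumerate}
\item[(a)] In the model with invertible supply, price counterfactuals are identified if there is no hidden rotation for $\W=\{\bar g\}\times\Q$.
\item[(b)] In the model with product-specific supply, they are identified if, for each $k$, there is no hidden rotation for $\W_k=\{(g,q):g_k=\bar g_k\}$. For $J\ge2$ this holds generically, with or without a proxy.
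\end{enumerate}
In both models, identification requires that there be no hidden rotation for $\G\times\Q$.
\end{prop}

In part (b), the shocks to a product's rivals do the work of a proxy.

\paragraph{Proxies That Interact with the Shocks.}
A characteristic used as a proxy may also affect exposure to the shocks.

\begin{prop}\label{p:interact}
Allow the index in Assumption \ref{a:supply} to be $\lambda(g,q)$, with each $\lambda(\cdot,q)$ smooth and of rank $J$. Suppose that $\Q$ is a connected metric space, $\lambda$ is continuous in $q$, and $q\mapsto\nabla_\omega\sqrt{f_q}$ is continuous into $L^2$. Then Proposition \ref{p:main} continues to hold.
\end{prop}

\paragraph{Exogenous Prices.}
If prices are themselves exogenous, no supply model is needed. \citet[Proposition 1]{BCHL} prove identification in this case under completeness. For smooth models, the exact condition is as follows.

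\begin{prop}\label{p:exog}
Let $\Y=\mathcal S\times\mathcal P$ with $\mathcal P$ connected. Consider the model in which $D$ is smooth, each $D(\cdot,p)$ is a diffeomorphism of $\mathcal S$ onto $\R^J$, and $\xi$ given $(p,q)$ has a smooth positive density $f_q$. Price counterfactuals are identified if and only if the family $(f_q)$ on $\R^J$ has no hidden rotation, with the identity map in place of $D$ in the definition.
\end{prop}

\section{Conclusion}\label{s:conc}

Under a standard model of supply, $J$ cost shocks generically identify each market's demand for $J$ products, with no index restriction on demand and no exogenous characteristics. With a cost index, the exceptions are exactly the hidden rotations.

Three questions remain. For nonseparable costs, the necessary and the sufficient conditions in Proposition \ref{p:nonsep} differ, and I have not closed that gap. Knowledge of conduct, which I do not use, may remove some hidden rotations. Finally, I have not studied estimation. Identification without a proxy fails in the homoskedastic Gaussian case when $J\ge2$, so it is likely to be weak near that case, and lagged outcomes should remain valuable in practice.

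\appendix
\section{Theoretical Appendix}

A diffeomorphism $\Psi$ \emph{preserves} a density $\rho$ if $(\rho\circ\Psi)\,|\det\partial\Psi|=\rho$. If a smooth path of such maps starts at the identity with velocity $U$, differentiating gives $\dv(\rho U)=0$. Conversely, by Liouville's theorem, the flow of a smooth compactly supported $U$ with $\dv(\rho U)=0$ exists for all time and preserves $\rho$. These conditions do not depend on the coordinates, provided $\rho$ is transformed as a density.

\subsection{Proof of Lemma \ref{l:rigid}}

\paragraph{(i) implies (ii).}
In the coordinates $(\theta,b)\in S^1\times B$, the densities have the form $a_w(b)m(\theta,b)$ with $m$ smooth and positive. Choose a smooth compactly supported $\chi$ on $B$ that is nonzero at a loop on which $D$ is nonconstant. Put $U=\chi(b)\,m(\theta,b)^{-1}\,\partial/\partial\theta$, extended by zero. Then $U$ has compact support and $\partial D\,U\not\equiv0$. The divergence of $a_wmU$ is $\partial(a_w\chi)/\partial\theta=0$.

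\paragraph{(ii) implies (iii).}
Take the flow of $U$.

\paragraph{(iii) implies (i).}
For every $w$ we have $\dv(\rho_wU)=0$, that is, $U^\top\nabla\log\rho_w=-\dv U$. Hence $U(y)\in N(y)$ for all $y$. The set $A=\{\partial D\,U\neq0\}$ is open and nonempty. Let $k\ge1$ be the minimum of $\dim N(y)$ over $A$, attained at $y_0$. Choose $w_0,\dots,w_{n-k}$ such that
\[
\tau=\big(\log(\rho_{w_i}/\rho_{w_0})\big)_{i=1}^{n-k}:M\to\R^{n-k}
\]
has rank $n-k$ at $y_0$, and hence on an open neighborhood $A_0\subset A$ of $y_0$. On $A_0$ we have $N(y)\subset\ker\partial\tau(y)$ and $\dim N(y)\ge k$, so $N(y)=\ker\partial\tau(y)$.

\emph{Case $k\ge2$.} Complete $\tau$ to coordinates $(\tau,v)$ on a box around $y_0$ inside $A_0$, with $v(y_0)=0$ and $U(y_0)=\partial/\partial v_1$. On this box every ratio $\rho_w/\rho_{w'}$ depends on $\tau$ alone. For small $\varepsilon>0$, consider the circles $v_1^2+(v_2-\varepsilon)^2=R^2$, with $R$ near $\varepsilon$ and the other $n-2$ coordinates fixed near their values at $y_0$. The circle through $y_0$ has tangent $U(y_0)$ there, so $D$ is nonconstant on it. These circles form a hidden rotation.

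\emph{Case $k=1$.} Write $\rho=\rho_{w_0}$, and take the path $\Psi_t$ for $\W_0=\{w_0,\dots,w_{n-1}\}$. Then $\tau\circ\Psi_t=\tau$. By continuity in $t$, $\det\partial\Psi_t>0$, so $(\rho\circ\Psi_t)\det\partial\Psi_t=\rho$. Define a smooth vector field $X$ on $M$ by
\[
X^\top\nabla\phi=\frac{\det\partial(\phi,\tau)}{\rho}\qquad\text{for all smooth }\phi:M\to\R.
\]
It satisfies $\partial\tau\,X=0$ and $\|X\|=J_\tau/\rho$, where $J_\tau=\det(\partial\tau\,\partial\tau^\top)^{1/2}$.\footnote{If $n=1$, then $\tau$ is the map to a point, $J_\tau=1$, and its only level set is $M$.} The chain rule gives $X^\top\nabla(\phi\circ\Psi_t)=(X^\top\nabla\phi)\circ\Psi_t$. So $\Psi_t$ carries $X$ to itself, and maps maximal integral curves of $X$ to maximal integral curves.

By Sard's theorem, almost every $b\in\R^{n-1}$ is a regular value of $\tau$. By the coarea formula, with $dl$ denoting arc length,
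\[
\int_{\R^{n-1}}\int_{\tau^{-1}(b)}\frac{dl}{\|X\|}\,db=\int_{\{J_\tau>0\}}\rho\le1.
\]
Since $\tau(A_0)$ is open, there is $y_1\in A_0$ such that $b=\tau(y_1)$ is a regular value at which the inner integral is finite. Let $C$ be the component of $\tau^{-1}(b)$ containing $y_1$. It is a connected one-dimensional manifold on which $X$ is tangent and nonzero. Hence it is the image of the maximal integral curve $\gamma:I\to M$ with $\gamma(0)=y_1$.

The path $t\mapsto\Psi_t(y_1)$ stays in $C$. So for small $t$ it equals $\gamma(\theta(t))$, with $\theta$ smooth and $\theta(0)=0$. Uniqueness of maximal integral curves gives
\[
I+\theta(t)=I,\qquad\Psi_t(\gamma(u))=\gamma(u+\theta(t))\quad\text{for }u\in I.
\]
Differentiating at $t=0$ shows that $U=\theta'(0)X$ on $C$. Since $U(y_1)\ne0$, we have $\theta'(0)\ne0$. The interval $I$ is thus invariant under a nonzero shift, so $I=\R$. If $\gamma$ were injective, $\int_C dl/\|X\|$ would equal the length of $I$ and be infinite. Hence $\gamma$ is periodic, and $C$ is a circle on which $U$ never vanishes.

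Let $\pi$ be a smooth retraction of a neighborhood of $C$ onto $C$. The map $(\pi,\tau)$ is injective on the compact set $C$ and has nonsingular derivative there. It therefore maps a neighborhood of $C$ diffeomorphically onto $C\times B$, for some box $B$ containing $b$. Shrink $B$ so that $U\ne0$ on this neighborhood. Since $\partial\tau\,U=0$, the field $U$ spans the tangent to each loop. Since $U(y)\in N(y)$, every ratio $\rho_w/\rho_{w'}$ is constant on each loop. Finally, $D$ is nonconstant on $C$ because $y_1\in A$. \qed

\subsection{Proof of Proposition \ref{p:main}}

\paragraph{Sufficiency.}
Suppose there is no hidden rotation. Let $(\tilde D,\tilde K,\tilde\lambda,\tilde f)$ generate the same densities.

\emph{Step 1: the index.} Fix $q$ and put $I_q=\int\nabla_\omega f_q\nabla_\omega f_q^\top/f_q$. This matrix is positive definite. Otherwise $f_q$ would be constant in some direction, which is impossible for a probability density. Define $\tilde I_q$ likewise. By \eqref{e:rho},
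\[
\partial\lambda^\top I_q\,\partial\lambda=\int\nabla_g\log\rho_w\,\nabla_g\log\rho_w^\top\,\rho_w\,dy=\partial\tilde\lambda^\top\tilde I_q\,\partial\tilde\lambda .
\]
So $\nu=I_q^{1/2}\lambda$ and $\tilde\nu=\tilde I_q^{1/2}\tilde\lambda$ are submersions with $\partial\nu^\top\partial\nu=\partial\tilde\nu^\top\partial\tilde\nu$. Their Jacobians have the same kernel, so locally $\tilde\nu=L\circ\nu$ for a smooth $L$, and $\partial L$ is orthogonal.

Such an $L$ is affine, by a classical argument. The array $(\partial_a\partial_bL)^\top\partial_cL$ is symmetric in $(a,b)$. Differentiating the orthogonality relations shows that it is antisymmetric in $(b,c)$. An array with both properties is zero, so the second derivatives of $L$ vanish.

Because $\G$ is connected, it follows that $\tilde\lambda=B\lambda+b$ for a constant invertible matrix $B$ and a constant vector $b$. Replace $\tilde K$ by $B^{-1}(\tilde K-b)$ and $\tilde\omega$ by $B^{-1}\tilde\omega$. This leaves $\tilde D$ unchanged and makes $\tilde\lambda=\lambda$.

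\emph{Step 2: the round trip.} Index the densities by $(\ell,q)$, where $\ell=\lambda(g)$ lies in the open set $\Lambda=\lambda(\G)$. Fix $k\le J$. Let $\Phi_t$ be the diffeomorphism of $\Y$ that adds $te_k$ to $K$ and holds $D$ fixed, and let $V_k$ be its velocity. Define $\tilde\Phi_t$ and $\tilde V_k$ from $(\tilde D,\tilde K)$ in the same way.

Whenever $\ell$ and $\ell+te_k$ lie in $\Lambda$, both $\Phi_t$ and $\tilde\Phi_t$ carry $\rho_{\ell,q}$ to $\rho_{\ell+te_k,q}$. So $\Psi_t=\Phi_t^{-1}\circ\tilde\Phi_t$ preserves any given finite set of the densities for all small $t$. Its velocity at $t=0$ is $\tilde V_k-V_k$. Lemma \ref{l:rigid} gives $\partial D\,(\tilde V_k-V_k)\equiv0$. Since $\partial D\,V_k\equiv0$, we have $\partial D\,\tilde V_k\equiv0$.

\emph{Step 3: the surfaces.} The fields $\tilde V_k$ span $\ker\partial\tilde D$, so $\ker\partial\tilde D\subset\ker\partial D$. Both kernels have dimension $J$, so they are equal. The demand surfaces of each structure are diffeomorphic to $\R^J$, and hence connected. Each of $D$ and $\tilde D$ is therefore constant on the surfaces of the other, and the surfaces coincide.

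\paragraph{Necessity.}
Suppose there is a hidden rotation. Take $U$ from Lemma \ref{l:rigid}(ii), with flow $\Psi_\varepsilon$. Put $(\tilde D,\tilde K)=(D,K)\circ\Psi_\varepsilon$, and keep $\lambda$ and $f$. Assumptions \ref{a:supply} and \ref{a:exog} hold. The densities \eqref{e:rho} are unchanged, because $\Psi_\varepsilon$ preserves each $\rho_w$.

To check Assumption \ref{a:demand}, let $F=(D,p)$ and $\tilde F=(\tilde D,p)$. Then $\tilde F\circ F^{-1}=\mathrm{id}+e$, where $e$ is supported in the compact set $F(\operatorname{supp}U)$ and $\sup\|\partial e\|\to0$ as $\varepsilon\to0$. Extend $e$ by zero. Once $\sup\|\partial e\|<1$, the map $\mathrm{id}+e$ is a diffeomorphism of $\R^{2J}$, so $\tilde F$ is a diffeomorphism onto an open set.

Every demand surface of $D$ is closed in $\Y$ and not compact. It therefore contains a point outside $\operatorname{supp}U$, where $\tilde D=D$. If the two structures had the same surfaces, we would thus have $\tilde D=D$ everywhere. This is false for small $\varepsilon\ne0$, because the derivative of $D\circ\Psi_\varepsilon$ at $\varepsilon=0$ is $\partial D\,U\not\equiv0$. \qed

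\subsection{Proofs of Propositions \ref{p:compare} and \ref{p:gauss}}

\paragraph{Proposition \ref{p:compare}(a).}
Given a hidden rotation, take $U$ from Lemma \ref{l:rigid}(ii), and take $j$ such that $h=U^\top\nabla D_j\not\equiv0$. Integration by parts gives $\E[h\mid w]=-\int D_j\dv(\rho_wU)=0$. So completeness fails. Since $h$ has compact support, it vanishes somewhere on every demand surface. It is thus not a function of $\xi$ alone, and faithfulness fails too.

\paragraph{Proposition \ref{p:compare}(b).}
Take $|\Q|+1$ linearly independent bounded smooth functions of $\xi$. Some nonzero complex combination $a$ of them satisfies the $|\Q|$ linear equations $\E[a(\xi)e^{i\omega_1}\mid q]=0$. Put $h=\operatorname{Re}\big(a(\xi)e^{i\kappa_1}\big)$. Then
\[
\E[h\mid g,q]=\operatorname{Re}\big(e^{i\lambda_1(g)}\,\E[a(\xi)e^{i\omega_1}\mid q]\big)=0,
\]
while $h$ varies with $\kappa_1$ wherever $a(\xi)\ne0$.

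\paragraph{Proposition \ref{p:compare}(c).}
Let $T_g=(D,K-\lambda(g))$. The perturbed densities satisfy
\[
\nabla_y\log\rho^\eta_{g,q}(y)=\nabla_y\log\rho_{g,q}(y)+\partial T_g(y)^\top\nabla\eta(T_g(y)).
\]
Fix $y$ and $q$, and choose $g^0,\dots,g^{2J}$ such that the points $T_{g^i}(y)$ are distinct. Let $\Delta_y(\eta)$ be the determinant of the matrix with columns $\nabla_y\log(\rho^\eta_{g^i,q}/\rho^\eta_{g^0,q})(y)$, for $i=1,\dots,2J$.

The gradients of $\eta$ at distinct points can be chosen freely, and each $\partial T_g(y)$ is invertible. So $\Delta_y(\eta^*)\ne0$ for some $\eta^*\in\mathcal H$. The function $\Delta_y$ is continuous, and it is a nonzero polynomial on each line through $\eta^*$. Hence $\{\Delta_y\ne0\}$ is open and dense, and $N(y)=\{0\}$ on it. Intersecting over a countable dense set of $y$ gives \eqref{e:rank}. Proposition \ref{p:main} then gives identification.

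\paragraph{Proposition \ref{p:gauss}(a).}
Up to a term that does not depend on $g$,
\[
\log\rho_g=-\tfrac12\lambda^\top\Sigma(\xi)^{-1}\lambda+\lambda^\top\Sigma(\xi)^{-1}(\kappa-m(\xi)).
\]
Since $\lambda$ ranges over an open set, all likelihood ratios are constant on a loop exactly when $\Sigma(\xi)$ and $\kappa-m(\xi)$ are. In the first case, $\xi_J$ would be a continuous injective real function on such a loop, which is impossible. In the second case, circles in $(\xi_{J-1},\xi_J)$, with the other tastes and $\kappa-m(\xi)$ held fixed, form a hidden rotation. Apply Proposition \ref{p:main}.

\paragraph{Proposition \ref{p:gauss}(b).}
Let $E\subset\R^J$ be the span of the differences of the vectors $\E[\xi\mid q]$. Given $w$, the vector $(\xi,\kappa)$ is normal with variance $\Sigma$, and the differences of its means span $E\times\R^J$. In these coordinates the log likelihood ratios are affine, and their joint level sets are the translates of $N=\Sigma(E^\perp\times\{0\})$.

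If $\dim E\ge J-1$, these sets are points or lines and contain no loop. Otherwise $N$ contains a plane. Each nonzero element $\Sigma(a,0)$ of $N$ has $\xi$-component $\Sigma_{\xi\xi}a\ne0$. Circles parallel to that plane therefore form a hidden rotation. Apply Proposition \ref{p:main}. \qed

\subsection{Proof of Proposition \ref{p:counter}}

\paragraph{The Two Models.}
Let $g$, $q$ and $\beta$ be independent, with $g$ and $q$ standard normal and $\Pr(\beta=1)=1/2$. Put $\mu(q)=(\sin(a_iq_1))_{i=1}^{2J}$, where the $a_i$ are linearly independent over the rationals. By Kronecker's theorem the range of $\mu$ is dense in $[-1,1]^{2J}$. By continuity, so is the image of any set of full measure. Let
\[
(\xi,\omega)\mid g,q,\beta\ \sim\ N\big((1-\beta)\mu(q),I\big).
\]

In the coordinates $(\xi,\kappa)$, let $\Psi_\varepsilon$ be the flow of
\[
U=\chi(\|\xi\|^2+\|\kappa\|^2)\Big(\xi_1\frac{\partial}{\partial\xi_2}-\xi_2\frac{\partial}{\partial\xi_1}\Big),
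\]
where $\chi$ is smooth and compactly supported with $\chi(0)=1$. This flow preserves $\kappa$, $\|\xi\|$ and Lebesgue measure. It therefore preserves $N((0,g),I)$ for every $g$.

Define $(\tilde\xi,\kappa)=\Psi_\varepsilon(\xi,\kappa)$ and $\tilde D(y)=\tilde\xi$. Given $(g,q)$ and $\beta=1$, the vector $(\tilde\xi,\omega)$ is standard normal. Given $(g,q)$ and $\beta=0$, it equals $\Psi_\varepsilon(\xi,\omega)$, whose law does not involve $g$. So $(\tilde\xi,\omega,\beta)\perp g\mid q$, and the same data satisfy \eqref{e:hedge} with $(\tilde D,K)$.

The last two paragraphs of the proof of Proposition \ref{p:main} use only that $U$ has compact support and $\partial D\,U\not\equiv0$. They show that, for small $\varepsilon\ne0$, $\tilde D$ satisfies Assumption \ref{a:demand} and has different demand surfaces.

\paragraph{Completeness.}
I use the following fact. If $h$ is integrable with mean $c$ under $N(m,I)$ for all $m$ in a dense subset of an open cube, then $h=c$ almost everywhere. Indeed, the set of $m$ for which $h$ is integrable is convex by H\"older's inequality, so it contains the cube. The mean is continuous there and hence equals $c$ throughout. Uniqueness of Laplace transforms gives the claim.

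Suppose $h(\xi,\kappa)$ is integrable and $\E[h\mid g,q]=0$. Let $\bar h(m)$ be its mean under $N(m,I)$. Then $\bar h(\mu(q))+\bar h(0,g)=0$ for almost all $(g,q)$. So $\bar h(\mu(q))$ is almost everywhere equal to a constant $c$. The fact gives $h=c$, and then $c=0$. This is completeness of $y$ given $(g,q)$. Taking $h$ to be a function of tastes, which are independent of $g$ given $q$, gives completeness of tastes given $q$ in either model.

Finally, condition on $q$ and on tastes in either model. The law of $\kappa$ given $g$ mixes $N(g,I)$ with a law that does not depend on $g$, and the weights are positive and free of $g$. If a function of $\kappa$ has conditional mean zero for almost all $g$, its mean under $N(g,I)$ is constant. By the fact it is constant, and hence zero. Given tastes, $\kappa$ and $p$ determine each other, so the same holds for $p$. \qed

\subsection{Proofs for the Extensions}

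\paragraph{Proposition \ref{p:nonsep}.}
Put $\Phi_t=T_{\bar g+te_k}^{-1}\circ T_{\bar g}$, and define $\tilde\Phi_t$ likewise for a competing structure. The velocity $V_k$ of $\Phi_t$ at $t=0$ satisfies $\partial T_{\bar g}V_k=-(0,\partial\Omega/\partial g_k)$. So the $V_k$ span $\ker\partial D$, and likewise the $\tilde V_k$ span $\ker\partial\tilde D$.

Both maps carry $\rho_{\bar g,q}$ to $\rho_{\bar g+te_k,q}$. Hence $\Phi_t^{-1}\circ\tilde\Phi_t$ preserves every $\rho_{\bar g,q}$. Under the condition in (a), Lemma \ref{l:rigid} gives $\partial D\,\tilde V_k\equiv0$, and Step 3 above applies.

With product-specific supply, $\Phi_t$ changes only $\kappa_k$, by a rule that does not involve $\bar g_{-k}$. It therefore carries $\rho_{g,q}$ to $\rho_{g+te_k,q}$ for all $(g,q)\in\W_k$. The same is true of $\tilde\Phi_t$. Applying Lemma \ref{l:rigid} to $\W_k$ and then Step 3 proves the first claim of (b).

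For genericity, note that when $J\ge2$ the point $T_g(y)$ takes infinitely many values as $g_{-k}$ varies with $g_k=\bar g_k$. The proof of Proposition \ref{p:compare}(c) thus gives \eqref{e:rank} generically for each $\W_k$, and hence for all $k$ at once. For the last statement, repeat the necessity argument with $\tilde T_g=T_g\circ\Psi_\varepsilon$.

\paragraph{Proposition \ref{p:interact}.}
Necessity is unchanged. For sufficiency, Step 1 gives $\tilde\lambda(g,q)=B_q\lambda(g,q)+b_q$ for each $q$, with $B_q$ invertible. The vector $b_q$ can be absorbed into $\tilde\omega$. It is therefore enough to show that $B_q$ is constant, since Steps 2 and 3 then apply with the open set $\lambda(\G,q)$ in place of $\Lambda$.

Fix $q$ and $q'$, write $F_q=\sqrt{f_q}$, and put $a(t)=\int F_q(\xi,\omega)F_{q'}(\xi,\omega+t)\,d\xi\,d\omega$. Both functions and their $\omega$-gradients are in $L^2$. By Plancherel's theorem $a$ is twice continuously differentiable, with Hessian
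\[
\nabla^2a(t)=-\int\nabla_\omega F_q(\xi,\omega)\,\nabla_\omega F_{q'}(\xi,\omega+t)^\top d\xi\,d\omega .
\]
For $\ell=\lambda(g,q)$ and $\ell'=\lambda(g',q')$, we have $\int\sqrt{\rho_{g,q}\,\rho_{g',q'}}\,dy=a(\ell-\ell')$. In the competing structure, the same integral depends on $(\ell,\ell')$ only through $B_q\ell-B_{q'}\ell'$. It is thus unchanged when $(\ell,\ell')$ moves in any direction $(B_q^{-1}u,B_{q'}^{-1}u)$. Hence $\nabla a^\top(B_q^{-1}-B_{q'}^{-1})=0$ on the open set of values of $\ell-\ell'$. Differentiating once more gives
\[
\nabla^2a(\ell-\ell')\,\big(B_q^{-1}-B_{q'}^{-1}\big)=0 .
\]
Take $g'=g$ and let $q'\to q$. By the continuity assumptions, the Hessian tends to the nonsingular matrix $-I_q/4$. So $B_{q'}=B_q$ for $q'$ near $q$. Since $\Q$ is connected, $B_q$ is constant.

\paragraph{Proposition \ref{p:exog}.}
For a competing model $(\tilde D,\tilde f)$, the map $H_p=\tilde D(\cdot,p)\circ D(\cdot,p)^{-1}$ carries $f_q$ to $\tilde f_q$ for all $p$ and $q$. So $H_p^{-1}\circ H_{p+te_k}$ preserves every $f_q$. If there is no hidden rotation, Lemma \ref{l:rigid} shows that its velocity at $t=0$ vanishes. Since $\mathcal P$ is connected, $H_p$ does not depend on $p$, and the demand surfaces coincide.

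Conversely, given a hidden rotation, let $\Psi_t$ be the flow of the field in Lemma \ref{l:rigid}(ii). Put $\tilde D(s,p)=\Psi_{p_1}(D(s,p))$ and $\tilde f_q=f_q$. This model generates the same data, and $\tilde D$ is nonconstant on some demand surface of $D$. \qed

\end{document}
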